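\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\textsc{Opt}\xspace}
\newcommand{\ALG}{\textsc{Alg}\xspace}
\newcommand{\ICB}{\textsc{ICB}\xspace}
\newcommand{\ROR}{\textsc{RoR}\xspace}
\newcommand{\mult}[1]{\langle #1\rangle}

\title{A Simple Subquadratic Bound for Online Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online bisection problem, $n$ elements must be kept in two clusters of equal size while requests to pairs of elements arrive one by one. A request across the clusters costs one unit, and so does moving an element. Bienkowski and Schmid gave a randomized $O(n^{7/4}\log^{1/4} n)$-competitive algorithm, improving on the ratio $O(n^2)$ of Avin et al. We give a short and elementary proof of their result, with the stronger bound $O(n^{5/3}\log n)$. Our algorithm follows one rule: if it can repair its partition by moving a few small groups of elements, it does so, and otherwise it draws a new partition at random. It runs in polynomial time, which answers a question of Bienkowski and Schmid. The same lemmas also give a short analysis of their original algorithm.
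\end{abstract}


\section{Introduction}

The \emph{bisection problem} asks to split the nodes of a graph into two halves while cutting as few edges as possible. It is a basic NP-hard clustering task, and it can be approximated within a factor of $O(\log n)$~\cite{Rae08}.

In its \emph{dynamic variant}~\cite{ALPS16}, the edges appear one at a time as requests, and the split may be revised along the way. One pays for each request that crosses the current split and for each element that changes sides. The usual example is a set of virtual machines hosted on two servers, where both remote communication and migration load the network. Future traffic is unknown, so the problem is studied \emph{online}, and an algorithm is judged by its \emph{competitive ratio}~\cite{BE98} against the best offline solution.

\subsection{Previous results}

Avin et al.~\cite{ALPS16} gave a deterministic $O(n^2)$-competitive algorithm. It keeps each connected component of the requests within one cluster, and it starts a new \emph{epoch} when this becomes impossible. Bienkowski and Schmid were the first to obtain a subquadratic ratio, namely $O(n^{23/12}\log^{1/2} n)$~\cite{BS24}. They later showed that their randomized algorithm \ICB is $O(n^{7/4}\log^{1/4} n)$-competitive~\cite{BS}. We know of no better bound and no other proof. The known lower bounds are $\Omega(n)$ for deterministic algorithms~\cite{ABLPS20} and $\Omega(\log n)$ for randomized ones~\cite{HNRS21}.

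\subsection{Our contribution}

We give a simpler proof that the ratio $O(n^{7/4}\log^{1/4} n)$ is attainable for arbitrary inputs and without resource augmentation. In fact, our algorithm \textsc{Repair or Resample} (\ROR) is $O(n^{5/3}\log n)$-competitive (Theorem~\ref{thm:main}). The proof is self-contained, and B\'ezout's identity is the only number theory it needs. \ROR runs in polynomial time; whether a subquadratic ratio can be achieved in this way was left open in~\cite{BS}.

The theorem of~\cite{BS} is stated for the specific algorithm \ICB. In Appendix~\ref{sec:icb}, we derive this literal statement from our lemmas as well. The rest of the paper does not depend on that appendix.

\subsection{Our algorithmic ideas}

Call a component \emph{small} if it has at most $q\approx n^{1/3}$ elements. When two components from different clusters merge, \ROR tries to bring them together by moving $O(q)$ small components. If it cannot, it draws a uniformly random partition that respects all components. A repair costs $O(q^2)$ and a draw costs at most $n$, so the task is to bound the number of draws in an epoch.

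Suppose that both clusters contain many small components. We show that a repair can then fail for only two reasons. Either both merged components are large, or some $g\le q$ divides the sizes of almost all small components and the merge reduces the number of exceptions. For a fixed $g$, no merge increases this number. Hence, such failures occur only $O(n/q+q^2)$ times.

It remains to see that a random draw lasts for a while. If there are many partitions to choose from, most of them have many components in both clusters, and repairs keep the drawn one going for $q$ steps, barring the failures above. If there are few, the drawn one is likely to stay valid until their number halves, and it cannot halve often.

\subsection{Comparison with the proof of Bienkowski and Schmid}

Several ideas come from~\cite{BS}: the size threshold, exchanges of small components governed by a common divisor, and the observation that few partitions are short of components in one cluster. The use of uniform draws from a shrinking set is also taken from there, and goes back to Borodin, Linial, and Saks~\cite{BLS92}.

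The proof in~\cite{BS} maintains one divisor throughout an epoch, the \emph{GCD estimator}. It builds exchanges from frequent sizes using Schur's bound on the Frobenius number, and it counts the remaining merges by classifying the nodes of a merge forest into four types. We find a divisor afresh in each step, only in the analysis, and charge a failure to a counter of that divisor. This removes the estimator, the Frobenius bound, and the merge forest. Furthermore, our random draws replace both the rebalancing routine and the second stage of \ICB.

\subsection{Related work}

With clusters larger by a factor of $1+\varepsilon$, the ratio $O(n\log n)$ is achievable deterministically~\cite{RW22}. Polylogarithmic ratios are known when augmentation is combined with restricted inputs, such as those consistent with a fixed partition~\cite{HNRS21} or those confined to a ring~\cite{BBET26}. For many clusters, Bienkowski et al.~\cite{BBKRSV21} bound the cost of a repair using Graver bases.

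Our subset-sum statement (Claim~\ref{cla:sums}) combines known techniques. Divisors of almost all items, known as \emph{almost divisors}, are central to algorithms for dense Subset Sum~\cite{GM91,BW21}. Adding items until the set of subset sums stops growing is a standard argument in cyclic groups; see, e.g.,~\cite{CFP21}. Ordering terms so that partial sums stay bounded is the one-dimensional Steinitz argument, used for proximity bounds in~\cite{EW20,PRW21}.


\section{Preliminaries}
\label{sec:prelim}

Let $V$ be a set of $n$ elements, where $n$ is even. A \emph{partition} places $n/2$ of them in cluster~$0$ and the others in cluster~$1$. We write $[q]=\{1,\dots,q\}$ and take logarithms to base~$2$.

\subsection{Problem definition}

An algorithm starts from a given partition and receives pairs of elements one at a time. It pays $1$ if its current partition separates the requested pair. It may then switch to any other partition, paying $1$ per moved element. A randomized algorithm \ALG is \emph{$\gamma$-competitive} if $\E[\ALG(I)]\le\gamma\cdot\OPT(I)+\beta$ for each input $I$. Here, $\OPT(I)$ is the optimal offline cost, and $\beta$ may depend only on $n$. As in~\cite{BS}, the input is fixed independently of the random choices.

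\subsection{Component-preserving framework}

We use the epochs of~\cite{ALPS16}. The \emph{components} are the connected components of the graph on $V$ formed by the requests of the current epoch. The algorithms we consider never split a component, so a request within a component is free and is ignored. The other requests are called \emph{steps}, and there are fewer than $n$ of them in an epoch.

Let $\C_0$ be the set of $n$ singletons. Step $t\ge1$ merges two components $x_t,y_t\in\C_{t-1}$, which yields the set of components $\C_t$. Let $\P_t$ be the set of partitions that split no component of $\C_t$; thus, $\P_0\supseteq\P_1\supseteq\cdots$. The algorithm starts the epoch with a partition $p_0$, and in step $t$ it chooses $p_t\in\P_t$. If $\P_t=\emptyset$, it keeps its partition instead, and the epoch ends. Note that the epochs and the sets $\C_t$ and $\P_t$ depend only on the input.

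\begin{lemma}[\cite{ALPS16,BS}]
\label{lem:epoch}
If the expected cost of \ALG in every epoch, finished or not, is at most $\gamma$, then \ALG is $\gamma$-competitive.
\end{lemma}

\begin{proof}
Every partition separates some pair requested in a finished epoch. In such an epoch, \OPT therefore either moves or pays for a request. Hence, there are at most $\OPT(I)+1$ epochs.
\end{proof}

\subsection{Notation}

From now on, we fix an epoch and an integer $q\ge1$. A component $c$ is \emph{small} if $|c|\le q$, and \emph{large} otherwise. There are at most $n/q$ large components at any time.

For $g\in[q]$, a small component is \emph{$g$-aligned} if $g$ divides its size, and \emph{$g$-stray} otherwise. Large components are neither. Let $N_g(t)$ be the number of $g$-stray components in $\C_t$.


\section{Cheap repairs}

A \emph{repair} in step $t$ is a partition from $\P_t$ that is obtained from $p_{t-1}$ by moving at most $2q+1$ small components of $\C_{t-1}$. It costs at most $q(2q+1)$. We find repairs using the following claim, proven in Appendix~\ref{sec:sums}. The weight of a set of items is the sum of their weights.

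\begin{claim}
\label{cla:sums}
Let $F$ be a finite set of items with non-zero integer weights from $[-q,q]$. Assume that more than $2q$ items have positive weights and more than $2q$ have negative weights. Then there exist $R\subseteq F$ with $|R|\le2q$ and $g\in[q]$ such that
\begin{itemize}
\item[(i)] $g$ divides the weight of each item of $F\setminus R$, and
\item[(ii)] each multiple of $g$ from $[-q,q]$ is the weight of some subset of $R$.
\end{itemize}
\end{claim}

The steps in which this claim may not help can be recognized from the input alone.

\begin{definition}
Step $t$ is \emph{critical} if there exists $g\in[q]$ such that $N_g(t-1)\le2q+2$ and neither $x_t$ nor $y_t$ is $g$-aligned.
\end{definition}

\begin{lemma}
\label{lem:repair}
Assume that step $t$ is not critical and that each cluster of $p_{t-1}$ contains at least $2q+2$ small components of $\C_{t-1}$. Then a repair exists in step $t$.
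\end{lemma}

\begin{proof}
If $x_t$ and $y_t$ share a cluster, nothing has to be moved, so assume that they do not. Give each component $c\in\C_{t-1}$ the weight $|c|$ if it is in cluster $0$, and $-|c|$ otherwise. Moving a set of components of weight zero keeps the clusters equal in size.

Let $F$ consist of the small components other than $x_t$ and $y_t$. It has at least $2q+1$ items of each sign, so Claim~\ref{cla:sums} yields $R$ and $g$. By (i), all $g$-stray components belong to $R\cup\{x_t,y_t\}$, and thus $N_g(t-1)\le2q+2$. As the step is not critical, one of the merged components, say $x_t$, is $g$-aligned. By (ii), there is $X\subseteq R$ such that $X\cup\{x_t\}$ has weight zero. Moving these at most $2q+1$ small components brings $x_t$ to the cluster of $y_t$.
\end{proof}


\section{Counting critical steps}

\begin{lemma}
\label{lem:critical}
For each $g\in[q]$, the value of $N_g(t)$ is non-increasing in $t$. Furthermore, an epoch has at most $n/q+q(2q+2)$ critical steps.
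\end{lemma}

\begin{proof}
If $x_t\cup y_t$ is $g$-stray, then so is $x_t$ or $y_t$. This gives the first part.

The sum $\sum_{c\in\C_t}\min\{|c|,q\}$ starts at $n$, never increases, and drops by $q$ when two large components merge. Thus, there are at most $n/q$ such merges.

Consider any other critical step, and let $g$ witness that it is critical. Either both merged components are $g$-stray, or one is $g$-stray and the other is large, in which case their union is large. In both cases, $N_g$ strictly decreases from a value of at most $2q+2$. This happens at most $2q+2$ times for each $g\in[q]$.
\end{proof}


\section{A single-stage algorithm}

\subsection{Definition of RoR}

\ROR uses $q=\lceil n^{1/3}\rceil$, so that $n/q\le q^2$. Its behavior in a step is given in Algorithm~\ref{alg:ror}. We call the last branch \emph{resampling}.

\begin{algorithm}[ht]
\caption{Step $t$ of an epoch of \ROR}
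\label{alg:ror}
\begin{algorithmic}[1]
\If{$\P_t=\emptyset$}
  \State keep $p_{t-1}$ and end the epoch
\ElsIf{$p_{t-1}\in\P_t$}
  \State $p_t\gets p_{t-1}$
\ElsIf{a repair exists}
  \State $p_t\gets$ any repair
\Else
  \State $p_t\gets$ a uniformly random partition from $\P_t$
\EndIf
\end{algorithmic}
\end{algorithm}

\subsection{Running time}

A step takes polynomial time by the textbook dynamic programs for Subset Sum, as all sums lie in $[-n,n]$. A non-trivial repair moves exactly one of $x_t$ and $y_t$. For each of the two that is small, we compute the fewest other small components that cancel its weight, with weights as in Lemma~\ref{lem:repair}.

To resample, we tabulate, for all $i$ and $j$, the number of subsets of the first $i$ components that have total size $j$. This gives $|\P_t|$, and tracing the table back turns a uniform index into a uniform partition. If only fair coins are available, one may take $\lceil\log|\P_t|\rceil$ random bits modulo $|\P_t|$ as the index. Each partition then has probability at least $1/(2|\P_t|)$, so Claim~\ref{cla:last} below holds with $1/4$ in place of $1/2$. This affects only constants.


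\section{Analysis roadmap}

Only the cost of resampling remains to be bounded. We prove the following lemma in Section~\ref{sec:resampling}.

\begin{lemma}
\label{lem:resampling}
For any $p_0$, the expected number of resamplings in an epoch is $O(q^2\log n)$.
\end{lemma}

\begin{theorem}
\label{thm:main}
\ROR is $O(n^{5/3}\log n)$-competitive for the online bisection problem. In particular, it is $O(n^{7/4}\log^{1/4}n)$-competitive.
\end{theorem}

\begin{proof}
An epoch has fewer than $n$ steps. In each of them, \ROR pays at most $1+q(2q+1)$ for the request and a possible repair. A resampling costs at most $n$. By Lemma~\ref{lem:resampling}, the expected cost of an epoch is $O(nq^2\log n)=O(n^{5/3}\log n)$, and Lemma~\ref{lem:epoch} applies.
\end{proof}


\section{Analysis: the number of resamplings}
\label{sec:resampling}

In this section, we consider only steps with $\P_t\ne\emptyset$. Let $M=2n^{3q^2}$. Step $t$ is a \emph{checkpoint} if at least one of the following holds:
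\begin{itemize}
\item[(a)] $t\equiv1\pmod q$;
\item[(b)] step $t$ is critical;
\item[(c)] $|\P_t|<M$ and $\lfloor\log|\P_t|\rfloor<\lfloor\log|\P_{t-1}|\rfloor$.
\end{itemize}
We cut the epoch into \emph{blocks} by starting a new block at each checkpoint. The blocks depend only on the input, and each has at most $q$ steps.

\begin{claim}
\label{cla:last}
Assume that \ROR resamples in step $t$. Conditioned on the entire history before the draw, with probability at least $1/2$ this is the last resampling in its block.
\end{claim}

\begin{proof}
Let $b$ be the last step of the block. None of the steps $t+1,\dots,b$ is a checkpoint.

First, assume that $|\P_t|<M$. By (c), we have $\lfloor\log|\P_b|\rfloor=\lfloor\log|\P_t|\rfloor$, and so $|\P_b|>|\P_t|/2$. With probability at least $1/2$, the drawn partition belongs to $\P_b$, and then \ROR keeps it until the end of the block.

Second, assume that $|\P_t|\ge M$. Call a partition from $\P_t$ \emph{rich} if each of its clusters contains at least $3q^2$ components of $\C_t$. Any other partition is determined by naming a cluster with fewer than $3q^2$ components and listing these components, with repetitions, in a sequence of length $3q^2-1$. Hence, at most $2n^{3q^2-1}\le M/2$ partitions are not rich, and $p_t$ is rich with probability at least $1/2$.

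Suppose that $p_t$ is rich, and yet the next resampling occurs in a step $s\le b$. There are at most $q-2$ steps strictly between $t$ and $s$. Each of them moves at most $2q+1$ components and performs one merge, so it reduces the number of components in a cluster by at most $2q+2$. At most $n/q\le q^2$ components are large. Thus, each cluster of $p_{s-1}$ contains at least
\[
  3q^2-(q-2)(2q+2)-q^2=2q+4
\]
small components of $\C_{s-1}$. Step $s$ is not critical, so a repair exists by Lemma~\ref{lem:repair}, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:resampling}]
By Claim~\ref{cla:last}, a block has more than $k$ resamplings with probability at most $2^{-k}$. Hence, it has at most $\sum_{k\ge0}2^{-k}=2$ of them in expectation.

There are at most $q^2$ checkpoints of type (a), and $O(q^2)$ of type (b) by Lemma~\ref{lem:critical}. At checkpoints of type (c), the values $\lfloor\log|\P_t|\rfloor$ are distinct integers from $[0,\log M]$, so there are $O(q^2\log n)$ of these. Altogether, there are $O(q^2\log n)$ blocks.
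\end{proof}


\section{Final remarks}

The exponent $5/3$ balances the cost $O(q^2)$ of a repair against the $n/q$ merges of two large components, each of which may cost $n$. Repairs that adapt to the sizes of the merged components might reduce it. The gap to the lower bound of $\Omega(\log n)$ is still wide, and we do not know whether a deterministic algorithm can achieve a subquadratic ratio.


\appendix

\section{Proof of Claim~\ref{cla:sums}}
\label{sec:sums}

\begin{proof}
For $R\subseteq F$, let $S(R)$ be the set of integers from $[-q,q]$ that are weights of subsets of $R$. Choose an inclusion-maximal $R$ satisfying $|S(R)|>|R|$. It exists because $S(\emptyset)=\{0\}$. As $|S(R)|\le2q+1$, we have $|R|\le2q$. Therefore, the set $W$ of weights of the items of $F\setminus R$ contains numbers of both signs. Let $g=\gcd(W)\in[q]$; this gives (i).

For any $c\in F\setminus R$, maximality yields $|S(R\cup\{c\})|\le|R|+1\le|S(R)|$, and hence $S(R\cup\{c\})=S(R)$. Consequently,
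\begin{equation}
\label{eq:closed}
  \text{if } s\in S(R),\ a\in W, \text{ and } |s+a|\le q, \text{ then } s+a\in S(R).
\end{equation}

Fix a multiple $z$ of $g$ with $|z|\le q$. By B\'ezout's identity, $z$ is an integer combination of numbers from $W$. The coefficients can be made non-negative, since $-a=(|b|-1)\cdot a+|a|\cdot b$ whenever $a$ and $b$ have opposite signs. Thus, $z$ is the sum of a finite list of numbers from $W$, possibly with repetitions.

Add up this list, starting from $0$, in the following order. While terms of both signs remain, take a negative term if the current sum is positive, and a positive term otherwise. This keeps the sum in $[-q,q]$. The remaining terms move the sum monotonically to $z$, so it stays in $[-q,q]$ to the end. By \eqref{eq:closed}, all partial sums belong to $S(R)$. In particular, $z\in S(R)$, which proves (ii).
\end{proof}


\section{A short analysis of ICB}
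\label{sec:icb}

We first recall the algorithm of~\cite{BS}. It uses the same epochs, with parameters $q=\lceil(n/\log n)^{1/4}\rceil$ and $d=\lceil(n/\log n)^{3/4}\rceil$. Let $\mult{g}$ be the set of multiples of $g$ in $[q]$, and let $\mult{\infty}=\emptyset$; all small components are regarded as $\infty$-stray. Set $g_0=1$. Let $g_t$ be the greatest common divisor of those sizes $i\in\mult{g_{t-1}}$ that occur at least $8q^2/i+3$ times in $\C_t$, or $\infty$ if there are none. Then $\mult{g_t}\subseteq\mult{g_{t-1}}$, so $g_t$ changes at most $q$ times.

In step $t$ of its first stage, \ICB computes a partition $p_t^*\in\P_t$ closest to $p_{t-1}$. It takes $p_t^*$ if each of its clusters has at least $d$ components that are $g_t$-aligned. If not, it \emph{rebalances}: it moves to a partition from $\P_t$ with at least $2d$ such components in each cluster. If there is no such partition, it takes $p_t^*$ and ends the first stage. In the second stage, it keeps $p_{t-1}$ if $p_{t-1}\in\P_t$, and resamples otherwise.

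\begin{theorem}[Bienkowski and Schmid~\cite{BS}]
\ICB is $O(n^{7/4}\log^{1/4}n)$-competitive.
\end{theorem}

\begin{proof}
We may assume that $n$ is large, so that $2q+2\le d\le n/2$. The step that ends the epoch costs at most $1$, and we disregard it. Recall that Lemmas~\ref{lem:repair} and~\ref{lem:critical} hold for any $q$.

Every step $t$ of the first stage begins with at least $d$ components that are $g_{t-1}$-aligned in each cluster. Call the step \emph{exceptional} if it is critical or $g_t\ne g_{t-1}$. By Lemma~\ref{lem:critical}, there are $O(n/q+q^2)$ such steps. In any other step, $p_t^*$ differs from $p_{t-1}$ on $O(q^2)$ elements by Lemma~\ref{lem:repair}, so passing to $p_t^*$ removes $O(q^2)$ aligned components from a cluster. Hence, after one rebalancing, the next requires an exceptional step or $\Omega(d/q^2)$ steps. It follows that $O(n/q+q^2+nq^2/d)$ steps are exceptional or rebalance. Each of them costs at most $n+1$, and each remaining step of the stage costs $O(q^2)$.

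Assume that the second stage starts after step $\tau$. A size $i\in\mult{g_{t-1}}\setminus\mult{g_t}$ occurs fewer than $8q^2/i+3$ times in $\C_t$, as otherwise $g_t$ would divide it. By the monotonicity in Lemma~\ref{lem:critical}, for $1\le t\le\tau$,
\[
  N_{g_t}(t)\le N_{g_{t-1}}(t-1)+\sum_{i\in\mult{g_{t-1}}\setminus\mult{g_t}}(8q^2/i+3).
\]
Each size appears in at most one of these sums and $N_1(0)=0$, so $N_{g_\tau}(\tau)=O(q^2\log n)$. Every partition from $\P_\tau$ has a cluster with fewer than $2d$ components that are $g_\tau$-aligned. It is determined by this cluster, these components, and the placement of the large and the $g_\tau$-stray components. Thus, $\log|\P_\tau|=O(d\log n+n/q+q^2\log n)$. Cut the second stage into at most $1+\log|\P_\tau|$ blocks on which $\lfloor\log|\P_t|\rfloor$ is constant. As in the first case of Claim~\ref{cla:last}, each resampling is the last one in its block with probability at least $1/2$. So each block has at most two resamplings in expectation, and its other steps are free.

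In total, the expected cost of an epoch is
\[
  O\bigl(n\cdot(n/q+nq^2/d+d\log n+q^2\log n)\bigr)=O(n^{7/4}\log^{1/4}n),
\]
and Lemma~\ref{lem:epoch} completes the proof.
\end{proof}


\end{document}
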